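# Transversal Dirac-type theorems without colour absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Hamann, Müyesser, Parczyk and Sgueglia gave a general sufficient condition for a Dirac-type theorem about a cyclic structure to have a transversal version. We give a short proof of their theorem that needs no colour absorber. We cover the vertices greedily in random blocks of geometrically decreasing size. The last block has bounded size, so by the pigeonhole principle we can reserve for it many colours that are identical there. The only external tool is Azuma's inequality. The proof also replaces the one coloured hypothesis of the theorem by a condition that is necessary.

## 1. Introduction

### The setting

Fix integers $1\le d<k$ and $0\le \ell<m$. A *$k$-graph* is a $k$-uniform hypergraph, and $\delta_d(G)$ is the least number of edges of $G$ containing a given $d$-set. Let $(H_c)$ be a collection of $k$-graphs on one vertex set, indexed by *colours* $c$. A $k$-graph is a *transversal* of the collection if its edges can be matched bijectively with the colours so that the edge of colour $c$ lies in $H_c$.

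Fix an *$\ell$-link* $A$. This is a $k$-graph on $\{1,\dots,m\}$ whose first $\ell$ vertices and last $\ell$ vertices induce the same ordered $k$-graph $A_0$. Put
$$s=m-\ell,\qquad t=\frac{e(A)-e(A_0)}{s}.$$

A *chain* of length $j\ge1$ is a sequence $x_1,\dots,x_{js+\ell}$ of distinct vertices with an order-preserving copy of $A$ on each window $(x_{is+1},\dots,x_{is+m})$, $0\le i<j$. It goes from its *start*, the tuple of its first $\ell$ vertices, to its *end*, the tuple of its last $\ell$ vertices.

Consecutive copies of $A$ agree on their overlap, so the start and the end both induce $A_0$. We call an edge of a chain *new* if it is not contained in the start. A chain on $u+\ell$ vertices has $tu$ new edges. If one chain ends where another starts, and they share no other vertex, their union is a chain.

For large $n$ divisible by $s$, a *cycle* on $n$ vertices is defined in the same way with indices modulo $n$. It has $tn$ edges, and it is *Hamilton* if it uses every vertex. We assume $t>0$, since otherwise there is nothing to prove. Copies of $A_0$ are always ordered and need not be induced.

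Fix a real number $\delta$. Call an $n$-vertex $k$-graph $G$ *$\alpha$-dense* if $\delta_d(G)\ge(\delta+\alpha)n^{k-d}$. Each property below is required **for every $\alpha>0$ and all sufficiently large $n$**. All its $k$-graphs have the same $n$ vertices. The constants $\eta,h,\beta_0$ may depend on $\alpha$, but not on $n$.

- **Ham.** If $s\mid n$, every $\alpha$-dense $G$ contains a Hamilton cycle.
- **Ab.** For some $\eta\in(0,\alpha]$, every $\alpha$-dense $G$ contains a chain $P$ on at most $\alpha n$ vertices with the following property. If $L\subseteq V(G)\setminus V(P)$, $|L|\le\eta n$ and $s$ divides $|L|$, then $G$ contains a chain on $V(P)\cup L$ with the same start and end as $P$.
- **Con.** For some positive integer $h$, given disjoint copies $S,T$ of $A_0$ in an $\alpha$-dense $G$, there is a chain in $G$ from $S$ to $T$ of length at most $h$.
- **Fac.** For some $\beta_0>0$, every collection of at most $\beta_0n$ $\alpha$-dense $k$-graphs whose size is divisible by $e(A)$ has a transversal consisting of vertex-disjoint copies of $A$.
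- **Trans.** If $s\mid n$, every collection of $tn$ $\alpha$-dense $k$-graphs has a transversal Hamilton cycle.

**Theorem 1** (Gupta, Hamann, Müyesser, Parczyk and Sgueglia [6, Theorem 2.6]). *Ham, Ab, Con and Fac together imply Trans.*

Our $\delta$ is the $\delta_0$ of [6]. Ham says that $\delta_0$ is at least the uncoloured threshold, and Ab, Con and Fac say that $A$ is $(\delta_0,d)$-good.

### Previous work

Joos and Kim [8] proved the exact transversal version of Dirac's theorem. Cheng, Han, Wang, Wang and Yang [5] treated tight cycles under a codegree condition. Montgomery, Müyesser and Pehova [11] treated factors and spanning trees in graphs by *colour absorption*, and the proof of Theorem 1 in [6] is built on their absorber.

Later work includes a transversal bandwidth theorem for graphs [4], powers of cycles with prescribed colour patterns [7], and transversal hypergraph tilings [10]. These results do not cover arbitrary links. To my knowledge, the proof in [6] is the only previous proof of Theorem 1 in full generality.

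### What is new

We prove Theorem 1 without colour absorption. In place of Fac we need only the following property, quantified as above. It is analogous to Lang's colour-covering condition for tilings [10].

- **Mix.** For any two $\alpha$-dense $G$ and $H$, there is a copy of $A$ with one edge in $H$ and all other edges in $G$.

Fac implies Mix: apply it to the collection $(H,G,\dots,G)$ of size $e(A)$. So the following theorem contains Theorem 1.

**Theorem 2.** *Assume Ab and Con. Then Trans holds if and only if Ham and Mix hold.*

The "only if" direction is immediate. Trans applied to $(G,\dots,G)$ gives Ham. For Mix, delete fewer than $s$ vertices to make $n$ divisible by $s$, and apply Trans with $\alpha/2$ to $(H,G,\dots,G)$. Then take a window containing the edge assigned to $H$.

For the "if" direction, we first show that the usual uncoloured absorption argument works when almost all the colours are the same $k$-graph (Lemma 4). The new step, in Section 4, is to reduce the general case to this one.

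Several ingredients are borrowed, though we prove all of them here.

- Lemma 4 is the absorption argument of Rödl, Ruciński and Szemerédi [12], with copies of $A$ inserted to use up colours as in [6]. For $\ell$-cycles, its uncoloured case was observed by Kelly, Müyesser and Pokrovskiy [9].
- Passing to the edges that lie in many colours is from [11]. That paper also uses the pigeonhole principle on bounded vertex sets, to find monochromatic tiles.
- Geometrically shrinking random sets are familiar from iterative absorption [3], which was applied to transversal Hamilton cycles in graphs in [2].

## 2. Two facts about degrees

Put $r=k-d$. For a $d$-set $Y$, let $\deg_G(Y,X)$ be the number of edges $e\supseteq Y$ of $G$ with $e\setminus Y\subseteq X$. For vertex sets $W$ and $X\ne\emptyset$, define
$$\rho_G(W,X)=\min_{Y\subseteq W,\ |Y|=d}\ \frac{\deg_G(Y,X)}{|X|^{r}}\in[0,1].$$
Thus $G[X]$ is $\alpha$-dense exactly when $\rho_G(X,X)\ge\delta+\alpha$.

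Deleting a vertex from $X$ lowers $\deg_G(Y,X)$ by at most $|X|^{r-1}$. So if $|X\triangle X'|\le z|X|$, then $\rho_G(W,X')\ge(\rho_G(W,X)-z)/(1+z)^r$. Since $(1+z)^{-r}\ge1-rz$ and $r+1\le k$, this gives
$$|X\triangle X'|\le \varepsilon|X|/k\quad\Longrightarrow\quad\rho_G(W,X')\ge\rho_G(W,X)-\varepsilon. \tag{1}$$

The second fact is the standard sampling estimate. We use Azuma's inequality [1, Chapter 7]: a martingale with $v$ steps, each of size at most $b$, ends more than $x$ below its initial value with probability at most $\exp(-x^2/(2vb^2))$.

**Lemma 3.** *Let $0<\varepsilon\le1$ and $u\ge2k^2/\varepsilon$. Let $Y$ be a $d$-set in a $k$-graph $G$, and let $X$ be a uniformly random $u$-subset of a set $Z\subseteq V(G)$. Conditional on any value of $X\cap Y$,*
$$\mathbb P\big[\rho_G(Y,X)<\rho_G(Y,Z)-\varepsilon\big]\le e^{-\varepsilon^2u/8}.$$

*Proof.* Under the conditioning, $X\setminus Y$ is a uniformly random subset of $Z\setminus Y$ of a fixed size between $u-d$ and $u$. It contains a given $r$-subset of $Z\setminus Y$ with probability at least $(u-k)^r/|Z|^r$. Hence
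$$\mathbb E\,\rho_G(Y,X)\ge(1-k/u)^r\rho_G(Y,Z)\ge\rho_G(Y,Z)-\varepsilon/2.$$
Exchanging one vertex of $X$ changes $\rho_G(Y,X)$ by at most $1/u$. So revealing the vertices of $X\setminus Y$ one at a time gives a martingale with at most $u$ steps, each of size at most $1/u$. Apply Azuma's inequality with $x=\varepsilon/2$. ∎

## 3. Covering one block

From now on assume Ham, Ab, Con and Mix.

**Lemma 4.** *For every $\varepsilon\in(0,1]$ there is $\beta>0$ such that the following holds for all large multiples $u$ of $s$. Let $X$ be a $u$-set, and let $S$ be a tuple of $\ell$ distinct vertices outside $X$. Let $G$ and $H_c$ $(c\in D)$, where $|D|\le\beta u$, be $k$-graphs that each satisfy*
$$\rho(S\cup X,X)\ge\delta+4\varepsilon.$$
*Let $T$ be a copy of $A_0$ in $G[X]$. Then there is a chain from $S$ to $T$ with vertex set $S\cup X$ whose new edges consist of distinct edges $e_c\in H_c$ $(c\in D)$ and $tu-|D|$ further edges, all in $G$.*

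A copy $T$ of $A_0$ in $G[X]$ always exists here, by Ham.

*Proof.* Put $\gamma=\varepsilon/(4k)$. We use all four properties with $\alpha=\gamma$. Let $\eta\le\gamma$ and $h$ be given by Ab and Con, and put $\beta=\gamma\eta/(hm)$.

We remove the four objects below from $X\setminus T$ in turn. Until the last one is removed, the set $X'$ of remaining vertices satisfies $|X\setminus X'|\le3\gamma u+O(1)\le\varepsilon u/k$. By (1), each given $k$-graph then has $\rho(S\cup X,X')\ge\delta+3\varepsilon$. In particular, it is $\gamma$-dense on $X'$.

1. An absorbing chain $P$ on at most $\gamma u$ vertices, given by Ab in $G[X\setminus T]$.
2. Disjoint copies $A_c$ $(c\in D)$ of $A$, found one at a time by Mix, where $A_c$ has an edge $e_c\in H_c$ and all its other edges in $G$. These are chains of length one, and together they have at most $m\beta u\le\gamma u$ vertices.
3. A set $R$ of size $\lceil\eta u/2\rceil$ with $\rho_G(S\cup X,R)\ge\delta+2\varepsilon$. A random set works, by Lemma 3 and a union bound over the $d$-subsets of $S\cup X$.
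4. A chain $Q$ in $G$ that misses fewer than $2s$ of the remaining vertices. To find it, discard fewer than $s$ vertices and apply Ham. Then take the longest initial segment of the cycle whose number of vertices is $\ell$ modulo $s$.

Now join $S$, $P$, the chains $A_c$, $Q$ and $T$, in this order, by $|D|+3$ connections through $R$. Suppose the next connection is to go from $S'$ to $T'$. Let $U$ consist of $S'$, $T'$ and the unused vertices of $R$. Then
$$|U\triangle R|\le hm\beta u+O(1)\le2\gamma\eta u\le\varepsilon|R|/k,$$
so $G[U]$ is $\varepsilon$-dense by (1). Add to $G[U]$ any edges needed to make $S'$ and $T'$ copies of $A_0$, and apply Con. Each added edge either lies inside $S$ or already belongs to a piece being joined.

We obtain a chain from $S$ to $T$ that contains every $e_c$ and has all its other new edges in $G$. Let $L$ be the set of vertices of $X$ that it misses. Then $|L|\le|R|+2s\le\eta|X\setminus T|$. The chain has $u+\ell-|L|$ vertices, so $s$ divides $|L|$. By Ab, we may replace $P$ with a chain in $G$ on $V(P)\cup L$ that has the same start and end. ∎

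## 4. Proof of Theorem 2

Let $(H_c)$ be a collection of $tn$ $\alpha$-dense $k$-graphs on an $n$-set $V$, where $s\mid n$. We may assume $\alpha\le1$. Put $\varepsilon=\alpha/6$, take $\beta$ from Lemma 4, and decrease it if necessary so that $\beta\le t$. Put
$$\lambda=\frac{\varepsilon\beta}{2t}\le\frac1{12}.$$
Let $w$ be a sufficiently large constant, and let $n$ be sufficiently large in terms of $w$.

### Step 1. Partition the vertices at random

Put $n_1=n$. While $n_i>w$, put $u_i=s\lfloor\lambda n_i/s\rfloor$ and $n_{i+1}=n_i-u_i$. At the first index $p$ with $n_p\le w$, put $u_p=n_p$. Then $p\ge3$, $n_i=u_i+\dots+u_p$, and
$$\lambda n_i/2\le u_i\le\lambda n_i\quad(i<p),\qquad w/2<u_p\le w.$$
Every $u_i$ is a multiple of $s$ and is at least $\lambda w/4$, so it is large enough for Lemmas 3 and 4.

Partition $V$ uniformly at random into *blocks* $X_1,\dots,X_p$ with $|X_i|=u_i$. Put $X_0=X_p$ and $W_i=X_{i-1}\cup X_i$, so that $|W_i|\le2n_i$. Say that a colour $c$ *fails at $i$* if
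$$\rho_{H_c}(W_i,X_i)<\delta+5\varepsilon.$$
Call $c$ *bad* if it fails at some $i$, and *good* otherwise.

Fix a $d$-set $Y\subseteq V$ and condition on which block contains each of its vertices. This decides whether $Y\subseteq W_i$, and it leaves $X_i$ uniformly distributed subject to the value of $X_i\cap Y$. So Lemma 3 gives
$$\mathbb P[c\text{ fails at }i]\le\sum_Y\mathbb P[Y\subseteq W_i]\,e^{-\varepsilon^2u_i/8}\le f(n_i),\qquad\text{where } f(j)=(2j)^de^{-\varepsilon^2\lambda j/16}.$$

The series $\sum_jf(j)$ converges, and the $n_i$ are distinct integers greater than $w/2$. As $w$ is large, each colour is therefore bad with probability at most $\beta\lambda/(4t)$. So the expected number of bad colours is at most $\beta\lambda n/4\le\beta u_1/2$. Also, the probability that some colour fails at $1$ is at most $tnf(n)<1/2$. By Markov's inequality we can fix a partition such that
$$\text{at most }\beta u_1\text{ colours are bad, and no colour fails at }1. \tag{2}$$

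### Step 2. Reserve identical colours for the last block

At least $tn/2$ colours are good, and there are at most $2^{(2w)^k}$ different $k$-graphs on $W_p$. As $n$ is large, some $tw$ or more good colours all induce **the same** $k$-graph $G_p$ on $W_p$. Reserve a set $M$ of these colours with
$$|M|=tu_p-\lfloor\beta u_p\rfloor.$$
By Ham, $G_p[X_p]$ contains a copy $T_p$ of $A_0$. Put $T_0=T_p$.

In round $i=1,\dots,p$ we build a chain $P_i$ on $T_{i-1}\cup X_i$, going from $T_{i-1}$ to a tuple $T_i$ in $X_i$. We give its $tu_i$ new edges distinct unused colours, using $M$ only in round $p$. Thus exactly $tn_i$ colours are unused when round $i$ begins.

### Step 3. Colour greedily in rounds $i<p$

Let $D$ be the set of unused bad colours. Round $1$ will use all the bad colours, so $D=\emptyset$ for $i>1$. By (2), in every round $|D|\le\beta u_i$ and no colour in $D$ fails at $i$.

Let $C$ be the set of unused good colours outside $M$. Since $u_p=n_p$ and $\beta\le t$,
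$$|C|=t(n_i-n_p)+\lfloor\beta n_p\rfloor-|D|\ \ge\ \beta n_i-1-\beta\lambda n_i\ \ge\ \beta n_i/2.$$
Hence $\varepsilon|C|\ge t\lambda n_i\ge tu_i$.

Let $G_i$ consist of the $k$-sets that lie in $H_c$ for at least $\varepsilon|C|$ colours $c\in C$. For every $d$-set $Y\subseteq W_i$,
$$(\delta+5\varepsilon)u_i^r|C|\le\sum_{c\in C}\deg_{H_c}(Y,X_i)\le|C|\deg_{G_i}(Y,X_i)+\varepsilon|C|u_i^r.$$
So $\rho_{G_i}(W_i,X_i)\ge\delta+4\varepsilon$.

Choose a copy $T_i$ of $A_0$ in $G_i[X_i]$. Apply Lemma 4 with $D$ and $(X,S,T,G)=(X_i,T_{i-1},T_i,G_i)$ to obtain $P_i$. Give each edge $e_c$ the colour $c$. There are at most $tu_i$ other new edges, and each lies in at least $\varepsilon|C|\ge tu_i$ colours of $C$. So we can give them distinct colours from $C$ greedily.

### Step 4. Finish with the reserved colours

When round $p$ begins, the unused colours are those of $M$ together with a set $D$ of exactly $\lfloor\beta u_p\rfloor$ others. All of them are good. Apply Lemma 4 with $D$ and $(X,S,T,G)=(X_p,T_{p-1},T_p,G_p)$ to obtain $P_p$, and give each $e_c$ the colour $c$.

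The other $tu_p-|D|=|M|$ new edges lie in $G_p$, and hence in $H_c$ for **every** $c\in M$. Match them with $M$ arbitrarily.

Since $T_p=T_0$, the chains $P_1,\dots,P_p$ close up into a Hamilton cycle. The edges of $P_i$ inside its start are new edges of the cyclically preceding chain, so every edge of the cycle is new in exactly one $P_i$. Every colour has been used exactly once, so the cycle is a transversal. This proves Theorem 2, and with it Theorem 1. ∎

## 5. Comparison with the original proof

The proof in [6] has ten steps and a hierarchy of eight auxiliary constants. The following parts of it are no longer needed.

- **The colour absorber.** It is imported from [11, Lemma 3.3], whose proof uses a random greedy matching and the theorems of Mader and Menger. The pigeonhole argument of Step 2 replaces it.
- **The rainbow almost-covering lemma.** It is applied twice in [6]. Here each block is covered exactly, so no vertices are left over between rounds.
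- **The balancing set and the split colour reservoir.** Here $n_i$ vertices and $tn_i$ colours remain at the start of round $i$, so there is nothing to balance.
- **Separate colouring arguments for the vertex absorber and the connections.** Here Ab and Con are used only inside Lemma 4, on the single uncoloured $k$-graph $G$.

Mix is also easy to check in the applications of [6]. It is trivial when $A$ is a single edge. For the $j$-th power of a cycle we have $A=K_{j+1}$ and $\delta=j/(j+1)$, and [6] verifies Fac by quoting the transversal clique-factor theorem of [11]. To verify Mix, take any edge of $H$ and extend it greedily, using the fact that any $j$ vertices have a common neighbour in $G$.

The one cost is quantitative: Step 2 needs $n$ to be exponential in $w^k$. Theorem 1 makes no claim about how large $n$ must be, so its statement is unaffected.
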